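\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bT}{\partial\mathcal{T}_h}

\begin{document}

\title{Transition criteria in nonlinear systems with weak dissipation:\\ a sharp energy threshold and exponential folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhong and Ross showed that escape across an index-1 saddle in a linearized, damped, three degree of freedom system obeys a simple criterion: the initial position lies in a solid ellipsoid and the initial velocity lies in a cone. We determine how far this criterion extends to the full nonlinear equations of a double-well system, with any number $n\ge2$ of degrees of freedom and any positive definite damping matrix of size $\gamma$. Let $h$ be the initial energy above the saddle. The criterion holds up to a critical energy $h_c(\gamma)>0$, and $h_c(\gamma)/\gamma\to S_*$ as $\gamma\to0$. Here $S_*\in(0,\infty]$ is the dissipation along the conservative separatrix between the saddle and the first self-crossing of its path. In all cases $h_c=O(\gamma^{1/n})$. For $h<\gamma S_*$ we find the transition boundary explicitly, to leading order, as an ellipsoid bent along the separatrix. We then treat $\gamma\ll h\ll1$ when the separatrix forms a loop of dissipation $\Sigma$ that satisfies a scattering condition. The number of itineraries on the transition boundary is $\exp[(1+o(1))(h/\gamma\Sigma)\log(1/h)]$. The same expression is a lower bound for the area of the boundary, and for the number of times the final well changes along one circle of initial velocities.
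\end{abstract}

\section{Introduction}

A buckling arch \cite{ZVR}, a capsizing ship \cite{NR}, a reacting molecule \cite{Uzer} and a comet changing its orbit \cite{KLMR} each leave a potential well through the neck around an index-1 saddle. In such problems one wants to decide from the initial condition whether the transition will take place, and the answer depends on friction.

Without friction, transit and non-transit orbits are separated by the cylindrical invariant manifolds of the bounded orbits in the neck \cite{Conley,Uzer}. With friction, this role passes to the stable manifold of the saddle, as is usual for basin boundaries \cite{CHW}. Zhong and Ross solved the linearized problem in two \cite{ZR20} and three \cite{ZR21} degrees of freedom. They found that the transition boundary of a given energy is an ellipsoid, and that in position space the criterion consists of an ellipsoid of transition with a cone of velocity at each of its points. Nonlinear boundaries have been computed numerically in two degrees of freedom \cite{ZRglobal,MMN}. The stable manifold theorem carries the linear picture over to the nonlinear equations at sufficiently small energy, but gives no range of validity. The behavior at larger energy was left open in \cite{ZR21}.

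A different picture comes from work on doubly transient chaos \cite{Motter,Chen}. There, simulations and scaling arguments show that damped, undriven systems can have finely interleaved basins. We know of no theorem that locates the change from one picture to the other, or that gives the rate at which the interleaving grows as friction decreases.

The present study supplies both, for the nonlinear equations with $n\geq 2$ degrees of freedom and coupled, position dependent damping. Write $\gamma$ for the damping strength and $h$ for the energy above the saddle. The results are as follows.
\begin{enumerate}
\item When $h$ is of order $\gamma$, the transition boundary is an explicit bent ellipsoid (Theorem \ref{thm:shape}).
\item The ellipsoid and cone criterion holds up to an energy $h_c(\gamma)$. The ratio $h_c/\gamma$ tends to a constant $S_*\in(0,\infty]$ that is read off from two orbits of the undamped system, and always $h_c=O(\gamma^{1/n})$ (Theorem \ref{thm:threshold}).
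\item If the undamped system has a suitable homoclinic loop and $\gamma\ll h\ll1$, the single cone is replaced by exponentially many layers. We find the exact leading exponent for the number of itineraries (Theorem \ref{thm:fold}).
\end{enumerate}
Several ingredients are classical. The energy lost along a separatrix is the basic parameter of weak friction rate theory \cite{MM} and of separatrix crossing in one degree of freedom \cite{BH}. The spiral return map near a saddle-center loop and its scattering matrix were developed for conservative systems in \cite{Lerman,MHO,Ragazzo,GLT}. Our estimate for a passage near the saddle is a version of the exchange lemma \cite{JK}.

Section \ref{sec:eq} sets up the equations and the criterion. Section \ref{sec:cons} extracts the required quantities from the conservative system, and Section \ref{sec:diss} derives the three theorems. Section \ref{sec:disc} gives a solvable example and states the limits of the results. Section \ref{sec:concl} concludes.

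\section{Equations of motion}\label{sec:eq}

After a linear change of coordinates that normalizes the masses, the equations are
\begin{equation}\label{eq:eom}
\dot q=v,\qquad \dot v=-\nabla V(q)-\gamma D(q)v,\qquad q\in\R^n,\quad n\ge2 .
\end{equation}
The potential $V$ and the symmetric positive definite matrix $D$ are smooth, and $\gamma\ge0$. We write $X=(q,v)$ and denote the flow by $\phi^\gamma_t$. The energy $H=\frac12|v|^2+V(q)$ satisfies
\begin{equation}\label{eq:Hdot}
\dot H=-\gamma F,\qquad F(X)=v\cdot D(q)v .
\end{equation}
We assume throughout that two wells are joined by one saddle:
\begin{description}
\item[(V)] $V(0)=0$, $\nabla V(0)=0$ and $\nabla^2V(0)=\mathrm{diag}(-\lambda^2,\omega_2^2,\dots,\omega_n^2)$ with $\lambda,\omega_j>0$. For some $h_1>0$, the component $\Omega$ of $\{V\le h_1\}$ that contains $0$ is compact and has no other critical point with $V\ge0$. The set $\Omega\cap\{V<0\}$ has two components $W_\pm$, which leave $0$ in the directions $\pm e_1$.
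\end{description}
Initial conditions are taken in the compact, forward invariant set $P=\{q\in\Omega,\ H\le h_1\}$. The letters $c,C$ denote positive constants independent of $h$ and $\gamma$.

The spring-mass system of \cite{ZR21} satisfies (V) once energy is measured from its saddle. In the notation and with the parameters of that paper, the saddle is about $4.9$ J above the minima, and a potential energy below $12.5$ J forces $|x_2|<l_2$ and $|x_3|<l_3$. In this region the potential is smooth. On $x_1=0$ it is a strictly convex quadratic with its minimum at the saddle. At a critical point with $x_1\ne0$, the numbers $t_i=k_i\Delta l_i/(l_i+\Delta l_i)$ satisfy $t_1+t_4=0$. If $t_1>0$, then $x_2,x_3>0$, which gives $l_1^2-l_2^2<x_1^2<l_4^2-l_3^2$. This is impossible because the two bounds are equal. The case $t_1<0$ is similar, so only the two minima remain.

\paragraph{The transition criterion}
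Let $\gamma>0$. An orbit whose energy becomes negative is trapped in one well. Every other orbit tends to $O=(0,0)$, by LaSalle's principle and (V). Thus $P$ is the disjoint union of the stable manifold $W^s$ of $O$ and two relatively open basins $\mathcal B_\pm$. As in \cite{ZR21}, the \textbf{transition boundary} is
\[
\bT=W^s\cap\{H=h\}.
\]
The velocities of energy $h$ at a position $q$ form the velocity sphere $|v|^2=2(h-V(q))$. We say that the \textbf{ellipsoid and cone criterion} holds at energy $h$ if there is a closed topological $n$-ball $\mathcal E_h$ of positions with the following properties.
\begin{enumerate}
\item For $q\notin\mathcal E_h$, the velocity sphere misses $\bT$.
\item For $q\in\partial\mathcal E_h$, it meets $\bT$ in one point.
\item For $q$ in the interior of $\mathcal E_h$, it meets $\bT$ in one embedded $(n-2)$-sphere, and the two complementary regions lie in different basins.
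\end{enumerate}
Then $\mathcal E_h$ is the ellipsoid of transition, and the region that leads to the far well is the cone of velocity. The \textbf{critical energy} $h_c(\gamma)$ is the supremum of those $h\le h_1$ for which the criterion holds at every energy in $(0,h]$.

\paragraph{Linearization around the saddle}
For $\gamma>0$, the Kelvin--Tait--Chetaev theorem says that $O$ is hyperbolic with exactly one unstable eigenvalue $\lambda_\gamma$. Its eigenvector is $(\psi,\lambda_\gamma\psi)$, where $(\lambda_\gamma^2+\gamma\lambda_\gamma D(0)+\nabla^2V(0))\psi=0$. Hence $\psi\cdot\nabla^2V(0)\psi<0$, and the two branches of the unstable manifold fall into different wells. Orbits close to $W^s$ follow the branch on their own side. Therefore \emph{the final well changes at every transversal crossing of $W^s$}. The tangent space of $W^s$ at $O$ is
\begin{equation}\label{eq:Es}
\psi\cdot\bigl(v+(\lambda_\gamma+\gamma D(0))q\bigr)=0 .
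\end{equation}

We shall also use the bound
\begin{equation}\label{eq:obs}
\int_0^1F(\phi_t^\gamma X)\,\dd t\ge c|X|^2\qquad (X\in P,\ H(X)\ge0,\ 0\le\gamma\le1).
\end{equation}
For the linearized flow the integral is a positive definite quadratic form, since $v\equiv0$ forces $\nabla^2V(0)q=0$. This proves \eqref{eq:obs} near $O$. Elsewhere it follows from compactness, because the integral vanishes only at equilibria.

\paragraph{Nonlinear coordinates around the saddle}
Adjoin the equation $\dot\gamma=0$. At $X=O$, $\gamma=0$, the extended system has simple eigenvalues $\pm\lambda$, and the rest lie on the imaginary axis. Straightening the center-stable and center-unstable manifolds and their strong foliations (\cite{Fenichel}, \cite[Chapter 5]{SSTC}) gives coordinates $(a,b,z)\in\R\times\R\times\R^{2n-2}$ in which
\begin{equation}\label{eq:nf}
\dot a=\Lambda_u\,a,\qquad \dot b=-\Lambda_s\,b,\qquad \dot z=f(z,\gamma)+ab\,g .
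\end{equation}
The coordinates are defined on a fixed neighborhood of $O$ for all small $\gamma$. They send $O$ to the origin and have any prescribed finite smoothness in $(X,\gamma)$. The coefficients $\Lambda_u,\Lambda_s,g$ depend on $(a,b,z,\gamma)$, and $\Lambda_u(0)=\Lambda_s(0)=\lambda$. At $\gamma=0$ the linear part of the coordinates is
\begin{equation}\label{eq:lin}
a=\frac{\lambda q_1+v_1}{\sqrt2},\qquad b=\frac{\lambda q_1-v_1}{\sqrt2},\qquad z=(\omega_jq_j,v_j)_{j\ge2}.
\end{equation}
Thus $f(z,\gamma)=Rz+O(|z|^2+\gamma|z|)$, where $R$ is skew-symmetric and generates rotations with frequencies $\omega_j$.

\section{Conservative system}\label{sec:cons}

\subsection{Solutions near the equilibrium}

At $\gamma=0$, the energy on the center manifold is $H_c(z)=\frac12|z|^2+O(|z|^3)$. It is conserved by $\dot z=f(z,0)$, so small solutions stay small. An orbit on $\{a=0\}$ approaches the center manifold orbit with the same $z$ in forward time. An orbit on $\{b=0\}$ does so in backward time. Hence $H=H_c(z)$ on both sets. Restoring $\gamma$, we obtain
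\begin{equation}\label{eq:energy}
H=H_c(z)-ab\,\kappa(a,b,z)+O(\gamma),\qquad \kappa(0)=1,
\end{equation}
where the last term vanishes at $\gamma=0$.

For small $d>0$ define the \textbf{equilibrium region} $N=\{|a|\le d,\ |b|\le d,\ |z|\le2d\}$. If $h$ and $\gamma$ are small compared with $d^2$, then \eqref{eq:energy} shows that an orbit with $H\le h$ cannot reach the face $|z|=2d$. It enters $N$ through $|b|=d$ and leaves through $|a|=d$. The signs of $a$ and $b$ are constant during a visit.

\subsection{The separatrix and its dissipation}

Let $\Gamma$ be the set of points whose conservative orbit tends to $O$. By \eqref{eq:nf} and \eqref{eq:energy}, it consists of $O$ and the two orbits that arrive along the $b$-axis. We call it the \textbf{separatrix} and parametrize it by signed arclength in phase space, $\Gamma(\sigma)=(q(\sigma),v(\sigma))$ with $\Gamma(0)=O$. Its \textbf{dissipation} is
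\[
S(\sigma)=\int_0^\infty F\bigl(\phi_t^0\Gamma(\sigma)\bigr)\,\dd t .
\]
Near $O$ we have $S=\int_0^b F/(\Lambda_s b)\,\dd b$, and $F$ has a nondegenerate minimum on the $b$-axis. So $S$ is smooth, has a nondegenerate minimum at $0$, and increases with $|\sigma|$. Its derivative is nonzero wherever $v(\sigma)\ne0$. Two constants control what follows:
\begin{align*}
S_*&=\inf\bigl\{\max(S(\sigma_1),S(\sigma_2)):\ \sigma_1\ne\sigma_2,\ q(\sigma_1)=q(\sigma_2)\bigr\},\\
\Sigma&=\min\Bigl(\sup_{\sigma>0}S,\ \sup_{\sigma<0}S\Bigr).
\end{align*}
Both lie in $(0,\infty]$, with $\inf\emptyset=\infty$. The constant $S_*$ marks the first self-crossing of the path $q(\sigma)$.

If $v(\sigma)=0$ for some $\sigma\ne0$, the orbit retraces its path by reversibility, so $S_*\le S(\sigma)$. If $\Sigma<\infty$, then \eqref{eq:obs} shows that a branch of total dissipation $\Sigma$ tends to $O$ in backward time as well. It is a \textbf{homoclinic loop}. Each branch stays in the closure of one well, so this loop is its own time reversal. It therefore has a turning point, and $S_*\le\Sigma/2$. Consequently, for $K<S_*$ the set $\{S\le K\}$ is a compact interval, and $q(\sigma)$ embeds it in position space.

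\subsection{Scattering along a loop}

Suppose that $\Sigma<\infty$, and label the wells so that a loop of dissipation $\Sigma$ lies on the $+$ side. It leaves $N$ at $(d,0,0)$ and returns at $(0,d,0)$. Following nearby orbits gives a map $(b,z)\mapsto(\hat a,\hat z)$ from the face $a=d$ to the face $b=d$, which is also smooth in $\gamma$. Let $A=\partial_z\hat z$ at $b=z=\gamma=0$, and put
\[
Q(z)=\tfrac12\bigl(|Az|^2-|z|^2\bigr).
\]
Up to factors $e^{tR}$ on either side, $A$ is the \textbf{scattering matrix} of the loop. It takes the transverse oscillation of a solution of the variational equation at $t=-\infty$ to its oscillation at $t=+\infty$.

At $b=\gamma=0$, conservation of energy and \eqref{eq:energy} give $\hat a\,d\,\kappa(\hat a,d,\hat z)=H_c(\hat z)-H_c(z)$. Hence, for a constant $c_d>0$,
\begin{equation}\label{eq:return}
\hat a=c_dQ(z)+O(|z|^3+|b|+\gamma),\qquad
\partial_z\hat a=c_d\nabla Q(z)+O(|z|^2+|b|+\gamma).
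\end{equation}
For the lower bounds in Theorem \ref{thm:fold}, and only there, we assume:
\begin{description}
\item[(N)] For every $z\ne0$, the function $t\mapsto Q(e^{tR}z)$ has a simple zero.
\end{description}
This is an open condition on $A$ and does not depend on $d$. For $n=2$, where $\det A=1$, it says exactly that $A$ is not a rotation.

\section{Dissipative system}\label{sec:diss}

\subsection{Boundary of transit and non-transit orbits}

Let $\gamma>0$ be small. On the center manifold the energy is a positive definite, non-increasing function of $z$. Small solutions of $\dot z=f(z,\gamma)$ therefore stay small and tend to $0$. It follows that $N\cap\{a=0\}\subset W^s$, with $N$ independent of $\gamma$.

We continue this sheet along a compact piece of the separatrix. Choose $\tau$ so that $\phi_\tau^0\Gamma(\sigma)=(0,b(\sigma),0)$ lies inside $N$ for all $\sigma$ in that piece, and set
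\[
\Phi_\gamma(\sigma,z)=\phi^\gamma_{-\tau}(0,b(\sigma),z),\qquad G(\sigma,z,\gamma)=H(\Phi_\gamma(\sigma,z)).
\]
For $z$ in a fixed small ball, $\Phi_\gamma$ is an embedding into $W^s$, and $\Phi_0(\sigma,0)=\Gamma(\sigma)$. Put $L(\sigma)=\partial_z\Phi_0(\sigma,0)$. The vector $L(\sigma)z$ starts a solution of the conservative variational equation along $\Gamma$ that tends to a transverse oscillation of energy $\frac12|z|^2$. Since $\Phi_\gamma(0,0)=O$,
\begin{equation}\label{eq:Phi}
\Phi_\gamma(\sigma,z)=\Gamma(\sigma)+L(\sigma)z+O(|z|^2+\gamma|\sigma|+\gamma|z|).
\end{equation}

By \eqref{eq:energy}, $G(\sigma,z,0)=H_c(z)$. Orbits on the $b$-axis tend to $O$ at an exponential rate that is uniform in $\gamma$. Integrating \eqref{eq:Hdot} along them gives $G(\sigma,0,\gamma)/\gamma\to S(\sigma)$. Therefore
\begin{equation}\label{eq:G}
G=H_c(z)+\gamma G_1(\sigma,z,\gamma),\qquad G_1(\sigma,0,0)=S(\sigma).
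\end{equation}
Because $O$ is a critical point of $H$, the function $G_1$ and its gradient in $(\sigma,z)$ vanish at $(0,0)$ for every $\gamma$. So $G_1-S=O(|z||\sigma|+|z|^2+\gamma\sigma^2)$. For $|z|\le C\sqrt\gamma$ this yields
\begin{equation}\label{eq:bent}
G=\bigl(\gamma S(\sigma)+\tfrac12|z|^2\bigr)\bigl(1+O(\sqrt\gamma)\bigr).
\end{equation}

It remains to see that no part of $\bT$ has been missed. We use the following observation.
\begin{description}
\item[(C)] Let $M\subset W^s$ be a compact embedded $(2n-1)$-manifold with $O$ in its interior, and suppose that $H>h$ on $\partial M$. Then $W^s\cap\{H\le h\}\subset M$.
\end{description}
Indeed, an orbit in $W^s$ eventually lies in $M$. It can enter only through $\partial M$, and this is impossible if its energy is at most $h$. For $K<K'<\Sigma$, apply (C) to the image of $\{S\le K',\ |z|^2\le2K'\gamma\}$. By \eqref{eq:bent}, $H>K\gamma$ on its boundary when $\gamma$ is small. Together with \eqref{eq:Phi}, this proves the first result.

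\begin{theorem}\label{thm:shape}
Assume {\rm(V)} and fix $K<\Sigma$. For all small $\gamma>0$ and all $0<h\le K\gamma$, the transition boundary is exactly $\Phi_\gamma(\{G=h\})$. Its points satisfy
\[
X=\Gamma(\sigma)+L(\sigma)z+O(\sqrt{\gamma h}),\qquad
\gamma S(\sigma)+\tfrac12|z|^2=h\bigl(1+O(\sqrt\gamma)\bigr).
\]
\end{theorem}

The boundary is thus an ellipsoid of thickness of order $\sqrt h$, bent along the separatrix, and it may reach far into both wells. In the linear system $\Gamma$ is a straight line and $S=\frac12D_{11}\lambda q_1^2$. The formula then reduces to the weak damping form of the ellipsoid in \cite{ZR21}.

\subsection{Trajectories in the position space}

We now find when the projection of $\bT$ gives an ellipsoid and a cone. A sufficient condition is convexity of the energy in coordinates adapted to the projection.

\begin{lemma}\label{lem:convex}
Let $M\subset W^s$ be parametrized by $(y,w)$ in a product of compact convex neighborhoods of $0$ in $\R^n$ and $\R^{n-1}$, with $O$ at $(0,0)$. Suppose that $q$ depends only on $y$, through an embedding. If $H(y,w)$ has positive definite Hessian and $H>h$ on $\partial M$, then the criterion holds at every energy in $(0,h]$.
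\end{lemma}

\begin{proof}
Let $0<E\le h$. By (C), $W^s\cap\{H\le E\}$ is a strictly convex body in these coordinates. Its projection to $y$ is a closed ball. The level set $H=E$ has one point over each boundary point of that ball. Over each interior point it is an $(n-2)$-sphere, on which $\partial_wH\ne0$. The last fact means that the velocity sphere crosses $W^s$ transversally, so the two complementary regions lie in different basins.
\end{proof}

\paragraph{Small energy at fixed damping}
The hyperplane \eqref{eq:Es} projects onto position space, so $W^s$ has local coordinates $(q,w)$. On this hyperplane the quadratic part of $H$ equals the total energy dissipated by the linearized flow, and so it is positive definite. Lemma \ref{lem:convex} gives $h_c(\gamma)>0$ for every $\gamma>0$.

\paragraph{Energies below the threshold}
Fix $K<K'<S_*$. On the interval $\{S\le K'\}$ we may use $s=\operatorname{sgn}(\sigma)\sqrt{S(\sigma)}$ as a smooth parameter, and $q(s)$ is an embedded arc.

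The position component of $\Phi_0$ is a submersion along $z=0$. At $s=0$ this follows from \eqref{eq:lin}. At $s\ne0$, \eqref{eq:G} shows that the tangent space of the sheet is
\[
\ker\dd H=\{\nabla V\cdot\delta q+v\cdot\delta v=0\},
\]
which projects onto $\R^n$ because $v\ne0$.

Take tubular coordinates $(\tilde s,\xi)$ around the arc, with $\xi\in\R^{n-1}$, and regard them as functions of $(s,z)$ through $\Phi_\gamma$. At $z=\gamma=0$ the matrix $\partial_z\xi$ has rank $n-1$. After an $\tilde s$-dependent linear change of $\xi$, its rows are orthonormal. Complete them smoothly in $s$ to an orthogonal matrix, and let $w\in\R^{n-1}$ be the remaining $n-1$ components of $z$ in this frame. Then $(\tilde s,\xi,w)$ are coordinates on a fixed neighborhood of the segment in the sheet, for all small $\gamma$. They vanish at $O$, and the position depends only on $(\tilde s,\xi)$.

Put $\xi=\sqrt\gamma\,\xi'$ and $w=\sqrt\gamma\,w'$. Taylor's formula and \eqref{eq:G} give
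\[
H/\gamma=\tilde s^{\,2}+\tfrac12|\xi'|^2+\tfrac12|w'|^2+O(\sqrt\gamma)
\]
in the $C^2$ norm on the set $\tilde s^{\,2}\le K'$, $|\xi'|^2\le2K'$, $|w'|^2\le2K'$. Lemma \ref{lem:convex} applies with $y=(\tilde s,\xi')$, and so $h_c(\gamma)\ge K\gamma$ for small $\gamma$.

We can also identify the cone. Over a point of $\mathcal E_h$ within $O(\sqrt\gamma)$ of $q(s)$, with $s\ne0$ fixed, all velocities in $W^s\cap\{H\le h\}$ lie within $O(\sqrt\gamma)$ of $v(s)$. The rest of the velocity ball $\{H\le h\}$ is connected and contains $v=0$, so it leads to the well that contains $q(s)$. The transit velocities are therefore those of the narrow cone near $v(s)$.

\paragraph{Energies above the threshold}
Let $K>S_*$. Choose $\sigma_1\ne\sigma_2$ with $q(\sigma_1)=q(\sigma_2)=\bar q$ and $S(\sigma_i)<K$. The two velocities are different and have equal length, so both are nonzero. Construct the coordinates above on a short interval around each $\sigma_i$.

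Over $\bar q$ we obtain two disjoint discs $\{|w|\le w_0\}$ in $W^s$, with $w_0$ independent of $\gamma$. By \eqref{eq:G}, $H$ has positive definite Hessian in $w$ on each disc. It equals $\gamma S(\sigma_i)+O(\gamma^2)$ at the center, and it exceeds a fixed $h_0>0$ on the rim. For $K\gamma\le h\le h_0$, the velocity sphere at $\bar q$ therefore meets $\bT$ in at least two disjoint $(n-2)$-spheres. The criterion fails at every such energy.

\paragraph{A bound for every potential}
The last argument says nothing when $S_*=\infty$, but recurrence still limits $h_c$. Let $h$ be small and suppose that the criterion holds at all energies up to $h$. We show that $h^n\le C\gamma$. We may assume that $\gamma\le h^n$.

Define the \textbf{ridge} as the set of positions near $0$ with $a(q,0)=0$. It is a graph of small slope over the plane $q_1=0$, and $V$ has a nondegenerate minimum on it at $0$. By (V) and Morse theory \cite{Milnor}, $\Omega\cap\{V\le h\}$ consists of the two wells joined by one handle. The ridge cuts this handle in a disc of size $O(\sqrt h)$ and divides the set into a $+$ side and a $-$ side. An orbit with $H\le h$ can change sides only inside $N$.

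On the face $b=d$, \eqref{eq:energy} gives $a\ge-Ch/d$. Since $a(q,0)=\frac12(a+b)+O(d^2+\gamma)$, this face lies on the $+$ side. In the same way, the faces $b=\pm d$ and $a=\pm d$ lie on the $\pm$ side. A complete visit to $N$ thus changes the side exactly when $ab<0$. We call such a visit a transit. Its destination is the sign of $a$, and successive transits have opposite destinations.

During a transit the orbit crosses the ridge at some position $q$, with $v\ne0$. The set $\{v:a(q,v)=0\}$ lies in $W^s$ and is a graph of small slope through $v=0$. It meets the velocity sphere of the current energy in an $(n-2)$-sphere. By the criterion, that velocity sphere has no other points of $W^s$. Its two regions $\pm a>0$ therefore lie in $\mathcal B_\pm$. So the destination of any transit is the final well, and \emph{no orbit makes two transits}.

Now let
\[
U=\Bigl\{X\in N:\ \tfrac14\sqrt h\le a\le\tfrac12\sqrt h,\quad \tfrac14\sqrt h\le-b\le\tfrac12\sqrt h,\quad \tfrac34h\le H\le h\Bigr\}.
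\]
By \eqref{eq:energy}, its volume is at least $ch^n$. There is a fixed time $t_0$ in which $a$ more than doubles inside $N$. An orbit that starts in $U$ and is in $U$ again at a time $t\ge t_0$ has therefore left $N$ on the $+$ side and re-entered on the $-$ side. It has made one transit and is making a second, which is impossible. Hence the sets $\phi^\gamma_{jt_0}(U)$, $j\ge0$, are disjoint.

For $jt_0\le ch/\gamma$, these sets lie in $\{0\le H\le h\}$ by \eqref{eq:Hdot}. Each keeps at least half the volume of $U$, because the divergence of \eqref{eq:eom} is $-\gamma\operatorname{tr}D$. The volume of $\{0\le H\le h\}$ is a constant times
\[
\int_\Omega\bigl[(h-V)_+^{n/2}-(-V)_+^{n/2}\bigr]\dd q\le Ch .
\]
Thus $(h/\gamma)\,h^n\le Ch$, as claimed. We collect the four steps.

\begin{theorem}\label{thm:threshold}
Assume {\rm(V)}.
\begin{enumerate}
\item[(a)] $h_c(\gamma)>0$ for every $\gamma>0$.
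\item[(b)] $\lim_{\gamma\to0}h_c(\gamma)/\gamma=S_*$. For each $K>S_*$ there is $h_0>0$ such that, for small $\gamma$, the criterion fails throughout $K\gamma\le h\le h_0$.
\item[(c)] $h_c(\gamma)\le C\gamma^{1/n}$ for small $\gamma$.
\end{enumerate}
\end{theorem}

\subsection{Folding of the transition boundary}

We turn to the range $\gamma\ll h\ll1$, assuming $\Sigma<\infty$. Fix $\rho>0$ so small that the loop spends a time interval of length $2$ in $|X|>2\rho$. The \textbf{itinerary} of an orbit is the binary sequence whose $j$th entry is $1$ if $|X(j)|>\rho$ and $0$ otherwise, for $j=0,1,2,\dots$. Let $\mathcal N(h,\gamma)$ be the number of itineraries of orbits that start on $\bT$. We shall show that $\log\mathcal N$ is asymptotic to
\[
\mathcal L=\frac{h}{\gamma\Sigma}\log\frac1h .
\]
The reason is that the energy pays for about $h/(\gamma\Sigma)$ turns around the loop, and each turn offers about $1/h$ different waiting times near the saddle.

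For the lower bound we assume (N) and fix $\varepsilon>0$. We first choose $d$ small, with $N\subset\{|X|\le\rho\}$, and then $\delta\le\varepsilon$ small. Finally we let $h$ and $\gamma/h$ tend to zero.

\paragraph{Passage near the saddle}
Call a curve an \textbf{admissible arc} if it lies in $N\cap\{H\le h\}$ and is a $C^1$ graph $a\mapsto(a,b(a),z(a))$, $0\le a\le h^2$, with $|(b',z')|\le1/h$. Its endpoint $a=0$ lies on $W^s$, and the arc is transversal to $W^s$ there. Every other point leaves $N$ through the face $a=d$ after a time $T(a)$. Put $\mu=\lambda/2$.

\begin{lemma}\label{lem:passage}
The points of an admissible arc with $T\ge h^{-1/2}$ form a subarc on which $T$ is a coordinate with range $[h^{-1/2},\infty)$. The exit points $(d,b(T),z(T))$ satisfy
\begin{equation}\label{eq:exchange}
|b|+\Bigl|\frac{\dd b}{\dd T}\Bigr|+\Bigl|\frac{\dd z}{\dd T}-f(z,\gamma)\Bigr|\le Ch^{-1}e^{-\mu T}.
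\end{equation}
\end{lemma}

\begin{proof}
For small $d$ and $\gamma$, a passage of duration $T$ satisfies
\begin{equation}\label{eq:ab}
a(t)\le de^{-\mu(T-t)},\qquad |b(t)|\le de^{-7\lambda t/8}.
\end{equation}
Let $(\alpha,Y)$ be the derivative of $(a,(b,z))$ at time $t$ with respect to the initial value of $a$. Then $\alpha(0)=1$ and $|Y(0)|\le1/h$. Since $R$ is skew-symmetric, \eqref{eq:nf} gives
\[
\dot\alpha=(\lambda+O(d))\alpha+O(a)|Y|,\qquad \frac{\dd|Y|}{\dd t}\le Cd\,|Y|+C|b||\alpha| .
\]
While $\alpha>0$, the ratio $u=|Y|/\alpha$ therefore satisfies
\[
\dot u\le-\tfrac78\lambda u+C|b|+Cau^2 .
\]
As long as $Cau\le\lambda/8$, this and \eqref{eq:ab} imply $u\le2h^{-1}e^{-\mu t}$. In turn $au\le2dh^{-1}e^{-\mu T}$, which tends to zero when $T\ge h^{-1/2}$. The bound on $u$, and the positivity of $\alpha$, thus persist up to time $T$.

Differentiating the exit condition gives $T'(a)=-\alpha/(\Lambda_ud)<0$ wherever $T\ge h^{-1/2}$. Also $T\to\infty$ as $a\to0$, and $T(h^2)=O(\log(1/h))$. This proves the first claim. Finally, the derivative of the exit point with respect to $T$ is $(\dot b,\dot z)-\Lambda_ud\,Y/\alpha$. Together with \eqref{eq:nf} and \eqref{eq:ab}, this gives \eqref{eq:exchange}.
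\end{proof}

\paragraph{One turn around the loop}
Restrict to $h^{-1/2}\le T\le\delta/h$. During such a passage $|ab|\le d^2e^{-\mu T}\le h$, so \eqref{eq:energy} gives $|z|^2\le Ch$. Since $F\le C(a^2+b^2+|z|^2)$, the integral of $F$ over the passage is at most $C(d^2+\delta)$, with $C$ independent of $d$ and $\delta$. The excursion along the loop adds at most $\Sigma+o(1)$. For suitable $d$ and $\delta$, one turn therefore costs at most
\begin{equation}\label{eq:cost}
\gamma(\Sigma+\varepsilon)
\end{equation}
in energy.

Suppose that $H\ge\delta h+\gamma(\Sigma+\varepsilon)$ on the arc. Then \eqref{eq:energy} gives $c\delta h\le|z(T)|^2\le Ch$ at the exit. Take any window $[T_1,T_1+\ell]$ of fixed length in the allowed range of $T$, and put $\theta=z(T_1)/|z(T_1)|$. By \eqref{eq:exchange} and then \eqref{eq:return},
\begin{equation}\label{eq:window}
\frac{z(T_1+t)}{|z(T_1)|}=e^{tR}\theta+o(1),\qquad
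\frac{\hat a(T_1+t)}{|z(T_1)|^2}=c_dQ(e^{tR}\theta)+o(1).
\end{equation}
Both relations hold in $C^1[0,\ell]$, uniformly over arcs and windows.

By (N) and almost periodicity, $Q(e^{tR}\theta)$ has a simple zero at some positive time. Simple zeros persist under small changes of $\theta$. By compactness of the unit sphere, we can thus fix $\ell$ and $c_0>0$ with the following property. For every $\theta$, there is a subinterval of $[0,\ell]$ on which the derivative of $Q(e^{tR}\theta)$ has modulus at least $c_0$, and at whose ends its values have opposite signs and modulus at least $c_0$.

By \eqref{eq:window}, every window then contains an interval on which $\hat a$ runs monotonically through $[0,h^2]$, with
\[
|\dd\hat a/\dd T|\ge c\delta h,\qquad |\dd\hat z/\dd T|\le C\sqrt h .
\]
The returning curve has slope $O(h^{-1/2})$, so it is again an admissible arc. We use windows separated by gaps of a large fixed length. Each admissible arc then contains $m\ge c\delta/h$ disjoint subarcs that return as admissible arcs.

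\paragraph{Counting the layers}
Take any position with $|q|\le c_1\sqrt h$, where $c_1$ is a small constant. Consider a \textbf{meridian} of its velocity sphere,
\[
v=|v|\,(e_1\sin\vartheta+e\cos\vartheta),\qquad |\vartheta|\le\pi/2,
\]
where $e\perp e_1$ is a unit vector. By \eqref{eq:lin}, $a$ increases through $[0,h^2]$ within $|\vartheta|\le\pi/4$, and $(b,z)$ has bounded slope with respect to $a$. So the meridian contains an admissible arc of energy $h$.

By \eqref{eq:cost}, the construction can be repeated
\[
k=\Bigl\lfloor\frac{(1-\delta)h}{\gamma(\Sigma+\varepsilon)}\Bigr\rfloor
\]
times. This gives $m^k$ disjoint subarcs of the meridian. Each has an endpoint on $W^s$, and the crossing there is transversal because $W^s$ is invariant. Moreover, $\log m^k\ge(1-O(\varepsilon))\mathcal L$.

These $m^k$ points have different itineraries. Each passage contributes only zeros, and each excursion has bounded duration and contributes at least one $1$. The $j$th long run of zeros thus has length $T_j+O(1)$, where $T_j$ is the $j$th passage time. Two different points use different windows at some turn, and the gaps between windows exceed this uncertainty.

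The same points bound the area. Write $v_\perp$ for the component of $v$ orthogonal to $e_1$. The map $(q,v)\mapsto(q,v_\perp/|v_\perp|)$ is $Ch^{-1/2}$-Lipschitz on the part of $\bT$ with $|q|\le c_1\sqrt h$ and $|\vartheta|\le\pi/4$. It covers $\{|q|\le c_1\sqrt h\}\times S^{n-2}$ at least $m^k$ times. For a Lipschitz map, the $(2n-2)$-dimensional measure of the image, counted with multiplicity, is at most $\mathrm{Lip}^{2n-2}$ times that of the domain \cite[2.10.11]{Federer}. Hence $\bT$ has area at least $ch^{3n/2-1}m^k$. The power of $h$ does not affect the leading exponent, because $k\to\infty$.

\paragraph{The matching upper bound}
We now count all itineraries, without assuming (N) or that orbits stay near the loop. Put $\eta=h/\gamma$, and let $F_j=\int_j^{j+1}F\,\dd t$ along an orbit starting on $\bT$. Then $\sum_jF_j=\eta$. By \eqref{eq:obs}, the itinerary has $p\le C\eta$ ones. Let $r_i\ge0$ be the length of the run of zeros just before the $i$th one, counting ones from the end. The numbers $r_1,\dots,r_p$ determine the itinerary.

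At a time $j$ in that run, $i$ ones are still to come, so $H(X(j))\ge c\gamma i$. Since $H\le C|X|^2$, \eqref{eq:obs} gives $F_j\ge c\gamma i$. Summing over $j$,
\begin{equation}\label{eq:runs}
\sum_i i\,r_i\le C\eta/\gamma=C\eta^2/h .
\end{equation}

Call a run long if $r_i\ge\ell_0$. We claim that, for large $\ell_0$ and small $h$ and $\gamma$, the integral of $F$ between the midpoints of two consecutive long runs is at least $\Sigma-\varepsilon$. If not, take counterexamples with $\ell_0\to\infty$ and $h,\gamma\to0$, and place the time origin at a $1$ between the two runs. A subsequence converges to a conservative orbit of zero energy with
\[
|X(0)|\ge\rho,\qquad \int_{-\infty}^\infty F\,\dd t\le\Sigma-\varepsilon .
\]
By \eqref{eq:obs} this orbit tends to $O$. It is therefore a branch of $\Gamma$, which contradicts the definition of $\Sigma$. So the number $\nu$ of long runs is at most $\eta/(\Sigma-\varepsilon)+1$.

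There are at most $e^{C\eta}$ ways to choose $p$, the indices of the long runs and the lengths of the short runs. Here $C$ depends on $\ell_0$. List the lengths of the long runs as $x_1,\dots,x_\nu$ in order of increasing index. By \eqref{eq:runs}, $\sum_l l\,x_l\le C\eta^2/h$. The number of positive integer solutions is at most the volume of this simplex, which is
\[
\frac{(C\eta^2/h)^\nu}{(\nu!)^2}\le h^{-\nu}e^{2\sqrt C\,\eta}.
\]
Therefore
\[
\log\mathcal N\le\Bigl(\frac{\eta}{\Sigma-\varepsilon}+1\Bigr)\log\frac1h+C\eta .
\]
Since $\varepsilon$ was arbitrary, we have proved the following.

\begin{theorem}\label{thm:fold}
Assume {\rm(V)}, and suppose that $\Sigma<\infty$ and that a loop of dissipation $\Sigma$ satisfies {\rm(N)}. For each $\varepsilon>0$, the following statements hold whenever $h>0$ and $\gamma/h>0$ are sufficiently small, with $\mathcal L=(h/\gamma\Sigma)\log(1/h)$.
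\begin{enumerate}
\item[(a)] At every position with $|q|\le c_1\sqrt h$, every meridian of the velocity sphere crosses $\bT$ transversally at least $e^{(1-\varepsilon)\mathcal L}$ times. The final well changes at each of these crossings.
\item[(b)] The $(2n-2)$-dimensional area of $\bT$ is at least $e^{(1-\varepsilon)\mathcal L}$.
\item[(c)] $e^{(1-\varepsilon)\mathcal L}\le\mathcal N(h,\gamma)\le e^{(1+\varepsilon)\mathcal L}$. The upper bound does not require {\rm(N)}.
\end{enumerate}
\end{theorem}

\section{Discussions and remarks}\label{sec:disc}

\paragraph{A solvable example}
Take $D=I$ and
\[
V=-\tfrac12x^2+\tfrac14x^4+\tfrac12\sum_{j=2}^n(\omega_j^2+\beta x^2)y_j^2,\qquad \beta\ge0 .
\]
This potential satisfies (V). The separatrix consists of the loops $x=\pm\sqrt2\,\mathrm{sech}\,t$, $y=0$, for which $\int\dot x^2\dd t=4/3$. Hence $\Sigma=4/3$, $S_*=2/3$, and
\[
h_c(\gamma)\sim\tfrac23\gamma .
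\]
The transverse variational equations are $\ddot y_j+(\omega_j^2+2\beta\,\mathrm{sech}^2t)y_j=0$. They have nonzero reflection coefficient unless $2\beta=l(l+1)$ for an integer $l$ \cite[\S25]{LL}. Exclude these values. Then $A$ is block diagonal, and each block has singular values $\chi_j^{\pm1}$ with $\chi_j>1$. For suitable angles $\vartheta_j$ in the planes of $z$,
\[
Q=\tfrac14\sum_j|z_j|^2\Bigl[(\chi_j-\chi_j^{-1})^2+(\chi_j^2-\chi_j^{-2})\cos2\vartheta_j\Bigr].
\]
The coefficient of the cosine exceeds the constant term. We can therefore choose each $2\vartheta_j\in(0,\pi)$ so that its bracket vanishes. At this point $Q=0$, and its derivative along $e^{tR}$ is nonzero, since all terms of the derivative have the same sign. If the $\omega_j$ are rationally independent, every linear orbit passes arbitrarily close to such a point, so (N) holds. For $\gamma\ll h\ll1$ we obtain
\[
\log\mathcal N\sim\frac{3h}{4\gamma}\log\frac1h .
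\]

Some condition like (N) is needed for Theorem \ref{thm:fold}(a). For $\beta=0$, the final well depends only on the $x$ motion, which loses at least $c\gamma$ of energy between successive crossings of $x=0$. A meridian at $q=0$ then meets $\bT$ only $O(1+h/\gamma)$ times.

\paragraph{Breaking the loop}
An exact homoclinic loop is a special feature, often produced by symmetry, but the folding survives its loss. Let $V_\zeta$ be a smooth finite-parameter family with $V_0=V$, with the saddle kept at the origin and at zero energy. The parameter $\zeta$ can be adjoined to $\gamma$ in \eqref{eq:nf}. The error terms in $f$, \eqref{eq:energy} and \eqref{eq:return} then contain $\gamma+|\zeta|$ in place of $\gamma$, while \eqref{eq:cost} is unchanged. The proof of the lower bounds in Theorem \ref{thm:fold} therefore applies whenever $|\zeta|/h$ is also small.

\paragraph{Limits of the results}
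When $S_*=\infty$, Theorem \ref{thm:threshold} places $h_c$ between $\gamma$ and $\gamma^{1/n}$ but does not determine its order. Theorems \ref{thm:shape} and \ref{thm:threshold} apply to the spring-mass system of \cite{ZR21}, but we have not evaluated $S_*$ for it. The exponent $\mathcal L$ is exact for itineraries. For the area and for the number of crossings we have proved only the lower bound.

\section{Conclusions}\label{sec:concl}

We have extended the ellipsoid and cone criterion of Zhong and Ross to nonlinear double-well systems with any number $n\ge2$ of degrees of freedom and coupled damping, and found its range of validity. For weak damping this range is governed by the ratio $h/\gamma$. While the ratio is below $S_*$, the transition boundary is an ellipsoid bent along the separatrix, and each position in its projection carries one cone of velocity. Above $S_*$ the criterion fails. For every potential in the class, it fails at an energy that tends to zero with the damping. When the separatrix forms a loop with the scattering property (N), the boundary folds exponentially many times, and its itineraries grow at the exact rate $(h/\gamma\Sigma)\log(1/h)$.

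Natural next problems are a matching upper bound for the area, and the true order of $h_c$ when the separatrix never crosses itself.

\end{document}
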